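\documentclass[12pt,leqno]{article}
\usepackage[square,numbers,sort&compress]{natbib}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\D{\mathcal{D}}
\def\Alg{\mathcal{C}}
\def\Hyp{\mathcal{H}}
\def\pd{\mathrm{PD}_{\alpha,\theta}}
\def\simplex{\overline\nabla_{\infty}}
\def\gen{L_{\alpha,\theta}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Epd{\mathbb{E}_{\alpha,\theta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of duality for the two-parameter Poisson--Dirichlet diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{.8\textwidth}
\footnotesize\noindent
Griffiths, Ruggiero, Span\`o and Zhou showed that the two-parameter Poisson--Dirichlet diffusion is dual to a death process on integer partitions whose rates do not involve the parameter $\alpha$. We give a short proof of their theorem, for all admissible parameters and all starting points. At a state with $k$ types, the generator agrees exactly with a Wright--Fisher operator having one further, empty type, and signed mutation parameters $-\alpha,\ldots,-\alpha,\theta+k\alpha$. The duality then follows by differentiating a monomial. This replaces both the induction on partitions and the up/down Markov chains of the earlier proofs, and shows why $\alpha$ cancels. We also recover the transition probabilities of the dual and the transition density of the diffusion.
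\end{minipage}
\end{center}

\section{Introduction}

Fix $0\le\alpha<1$ and $\theta>-\alpha$. The two-parameter Poisson--Dirichlet diffusion $X$, constructed by Petrov \cite{P09} and, for $\alpha=0$, by Ethier and Kurtz \cite{EK81}, describes ranked type frequencies. Its state space is
\[
\simplex:=\Big\{x\in[0,1]^\infty:\ x_1\ge x_2\ge\cdots,\ \sum_{i\ge1}x_i\le1\Big\},
\]
with the product topology, and we write $\nabla_\infty$ for the subset on which the coordinates sum to one. Let $\Alg$ be the algebra of polynomials in the power sums $\varphi_m(x)=\sum_i x_i^m$, $m\ge2$, which is dense in $C(\simplex)$. The generator of $X$ is the closure of
\begin{equation}\label{gen}
\gen=\frac12\sum_{i,j\ge1}x_i(\delta_{ij}-x_j)\partial_i\partial_j-\frac12\sum_{i\ge1}(\theta x_i+\alpha)\partial_i
\end{equation}
on $\Alg$. As usual, this means that $f\in\Alg$ is written in terms of $\varphi_2,\varphi_3,\ldots$, formula \eqref{gen} is applied on $\nabla_\infty$, and the result is extended to $\simplex$ by continuity. The stationary law of $X$ is the two-parameter Poisson--Dirichlet distribution $\pd$; see \cite{PY97,P06}.

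A Markov process $\D$ is dual to $X$, with duality functions $g_\eta$, if $\E_x[g_\eta(X_t)]=\E_\eta[g_{\D_t}(x)]$ for all $x$, $\eta$ and $t$. The main theorem of Griffiths, Ruggiero, Span\`o and Zhou \cite[Theorem 3.3]{GRSZ} provides such a dual. It is a chain on integer partitions which, from a partition of $n\ge2$, deletes a uniformly chosen item at rate $n(n+\theta-1)/2$. The duality functions are the symmetric monomials $P_\eta$ divided by their stationary means. The purpose of this paper is to simplify the proof of that theorem.

The difficulty lies in computing $\gen P_\eta$ when $\eta$ has parts equal to one, since \eqref{gen} cannot then be applied term by term. For instance, the $i$-th derivative of $P_{(1,1)}=\sum_{j\ne l}x_jx_l$ would be $2(1-x_i)$, and the drift would diverge for $\alpha>0$. Petrov obtains the correct formula by computing the action of up/down Markov chains on factorial symmetric functions, passing to a scaling limit, and identifying the limit with \eqref{gen}; see \cite[Sections 3--5]{P09}. The appendix of \cite{GRSZ} instead eliminates the singletons through a linear recursion, and verifies the formula by induction on the number of parts. More recently, F\'eray and Rivera-Lopez \cite{FRL25} derived formulas of this kind from a commutation relation, for generators defined as limits of up/down chains. Zhou and Zhou \cite{ZZ26} proved the analogous duality on the Jack graph, using iterated commutators with an operator that is diagonal in the Jack functions.

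Our proof is a direct calculation with polynomials in finitely many variables. By continuity it suffices to work at a state with finitely many types, say $k$. Functions in $\Alg$ have zero derivative in the direction of an empty type, so we may give one such type any drift we like. We choose the drift that conserves total mass. The operator then becomes a Wright--Fisher operator with $k+1$ types, which \emph{can} be applied to $P_\eta$ term by term. No recursion, induction, auxiliary chain or commutation relation is needed.

Several ingredients have antecedents. The action of Wright--Fisher operators on monomials, and the normalisation by stationary moments, are classical; see \cite{EG93,BEG00}. Petrov observed that \eqref{gen} reduces to a Wright--Fisher generator in the degenerate case $\alpha<0$, $\theta+k\alpha=0$, and the count of unused types in Lemma \ref{lem:gen} has a discrete counterpart in the proof of \cite[Proposition 3.1]{P09}. Wright--Fisher models that converge to $X$ are constructed in \cite{CDERS17}. The check that an operator respects the constraint of unit mass has an analogue in \cite[Lemma 3.2]{ZZ26}, and that paper also passes from generators to semigroups by a finite linear system, as we do. Our contribution is the exact representation by means of an empty type, Lemma \ref{lem:WF}, which we have not seen elsewhere, and the proof that it yields.

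Section \ref{sec:prelim} fixes notation. Section \ref{sec:dual} proves the duality and gives the transition probabilities of the dual. For completeness, Section \ref{sec:density} deduces the transition density of $X$, which is the main application in \cite{GRSZ}.

\section{Preliminaries}\label{sec:prelim}

Let $\Gamma_n$ be the set of partitions $\eta=(\eta_1\ge\cdots\ge\eta_d>0)$ of $n=|\eta|$, and let $\Gamma=\bigcup_{n\ge0}\Gamma_n$. Write $a_m(\eta)$ for the number of parts equal to $m$. The partition $\eta-e_r$ is obtained by lowering $\eta_r$ by one, discarding it if it becomes zero, and ranking. Deleting one of the $n$ items uniformly at random gives the kernel
\[
p^\downarrow(\eta,\omega):=\sum_{r:\ \eta-e_r=\omega}\frac{\eta_r}{n},
\qquad\text{so that}\qquad
p^\downarrow(\eta,\eta-e_r)=\frac{\eta_r\,a_{\eta_r}(\eta)}{n}.
\]

The power sums generate the symmetric functions \cite[Section I.2]{M95}. Thus there is a polynomial $F_\eta$ such that, for every finite or absolutely summable sequence $z$,
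\begin{equation}\label{Q}
Q_\eta(z):=\sum_{i_1,\ldots,i_d\ \mathrm{distinct}}z_{i_1}^{\eta_1}\cdots z_{i_d}^{\eta_d}
=F_\eta\Big(\sum_i z_i,\varphi_2(z),\ldots,\varphi_n(z)\Big).
\end{equation}
Set
\begin{equation}\label{P}
P_\eta:=F_\eta(1,\varphi_2,\ldots,\varphi_n)\in\Alg,
\end{equation}
so that $P_\eta=Q_\eta$ on $\nabla_\infty$ and $P_\emptyset=P_{(1)}=1$.

The finitely supported points of $\nabla_\infty$ are dense in $\simplex$. Indeed, keep the first $N$ coordinates of $x$, append $N$ equal coordinates that bring the sum to one, and rank; this changes each coordinate by at most $1/N$. In particular $P_\eta$ is the continuous extension of $Q_\eta$ from $\nabla_\infty$, as in \cite{P09,GRSZ}, and $P_\eta\ge0$.

Let $\Epd$ denote integration against $\pd$, and put $a_{(m)}=a(a+1)\cdots(a+m-1)$. Pitman's formula \cite{P95} states that, for $n\ge1$,
\[
\Epd[P_\eta]=\frac{\prod_{j=1}^{d-1}(\theta+j\alpha)}{(\theta+1)_{(n-1)}}\prod_{r=1}^d(1-\alpha)_{(\eta_r-1)}.
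\]
All the factors are positive, also when $\theta\le0$. For $n\ge2$, taking a ratio gives the weights of Pitman's urn:
\begin{equation}\label{urn}
\frac{\Epd[P_\eta]}{\Epd[P_{\eta-e_r}]}=\frac{w_r(\eta)}{\theta+n-1},
\qquad
w_r(\eta):=\begin{cases}\eta_r-1-\alpha,&\eta_r>1,\\ \theta+(d-1)\alpha,&\eta_r=1.\end{cases}
\end{equation}

The rest of this section is not needed for the duality theorem. A \emph{partition structure} is a sequence of probability laws $M_n$ on $\Gamma_n$ with $M_np^\downarrow=M_{n-1}$. Define the sampling probabilities
\[
\vec P_\eta:=\frac{n!}{\prod_r\eta_r!\,\prod_m a_m(\eta)!}\,P_\eta .
\]
Kingman's theorem (\cite{K78}; see also \cite[Theorem 2.2]{P09}) says that the partition structures are exactly the sequences $M_n(\eta)=\int\vec P_\eta\,d\mu$, with $\mu$ a probability measure on $\simplex$, and that $\sum_{\eta\in\Gamma_n}M_n(\eta)\delta_{\eta/n}$ then converges weakly to $\mu$.

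For $\eta\in\Gamma_n$ and $\omega\in\Gamma_\ell$ with $\ell\le n$, let $\Hyp(\omega|\eta):=(p^\downarrow)^{n-\ell}(\eta,\omega)$. This is the hypergeometric probability that $\ell$ items drawn from $\eta$ without replacement form the partition $\omega$. Kingman's theorem with $\mu=\delta_y$ gives, for $y\in\simplex$ and $f\in C(\simplex)$,
\begin{equation}\label{kingman}
\sum_{\eta\in\Gamma_n}\vec P_\eta(y)\Hyp(\omega|\eta)=\vec P_\omega(y),
\qquad
\lim_{n\to\infty}\sum_{\eta\in\Gamma_n}\vec P_\eta(y)\,|f(\eta/n)-f(y)|=0.
\end{equation}

\section{The dual process}\label{sec:dual}

Fix a finitely supported point $x=(x_1,\ldots,x_k,0,0,\ldots)\in\nabla_\infty$. Add an empty type, labelled $0$, and write $\hat x=(0,x_1,\ldots,x_k)$. On polynomials in $z=(z_0,\ldots,z_k)$ consider the Wright--Fisher operator
\[
G:=\frac12\sum_{i,j=0}^k z_i(\delta_{ij}-z_j)\partial_i\partial_j+\frac12\sum_{i=0}^k(b_i-\theta z_i)\partial_i,
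\]
with mutation parameters
\[
b_0:=\theta+k\alpha,\qquad b_1=\cdots=b_k:=-\alpha,\qquad\text{so that}\quad\sum_{i=0}^k b_i=\theta.
\]
We use $G$ only as a differential operator, so the signs of the $b_i$ do not matter. Any $f\in\Alg$ is also regarded as a polynomial in $z$, through $\varphi_m(z)=\sum_{i=0}^kz_i^m$.

\begin{lemma}\label{lem:WF}
For every $\eta\in\Gamma$ we have $\gen P_\eta(x)=GQ_\eta(\hat x)$.
\end{lemma}

\begin{proof}
Since $P_\eta$ is a polynomial in the $\varphi_m$ with $m\ge2$, the derivative $\partial_iP_\eta$ vanishes wherever the $i$-th coordinate does. The second-order coefficients involving the index $i$ vanish there too. Hence, in both $\gen P_\eta(x)$ and $GP_\eta(\hat x)$, only the terms with indices in $\{1,\ldots,k\}$ remain. These terms coincide, so $\gen P_\eta(x)=GP_\eta(\hat x)$.

Let $u=z_0+\cdots+z_k-1$. By \eqref{Q} and \eqref{P}, $Q_\eta-P_\eta=uR$ for some polynomial $R$. We have $\sum_iz_i(\delta_{ij}-z_j)=-uz_j$, and $Gu=-\theta u/2$ because the $b_i$ sum to $\theta$. The product rule therefore gives
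\[
G(uR)=u\Big(GR-\frac\theta2R-\sum_{j=0}^kz_j\partial_jR\Big),
\]
which is zero at $\hat x$. Thus $GP_\eta(\hat x)=GQ_\eta(\hat x)$.
\end{proof}

Let $\lambda_n:=\frac12n(n+\theta-1)$. Petrov's formula, which is Lemma 3.2 in \cite{GRSZ}, can now be read off.

\begin{lemma}\label{lem:gen}
If $\eta\in\Gamma_n$ has $d$ parts and $n\ge2$, then on $\simplex$
\begin{equation}\label{lowering}
(\gen+\lambda_n)P_\eta=\frac12\sum_{r=1}^d\eta_r\,w_r(\eta)\,P_{\eta-e_r}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous, so it suffices to compare them at a point $x$ as above. There, by Lemma \ref{lem:WF}, the left side is $(G+\lambda_n)Q_\eta(\hat x)$. On a monomial of degree $n$, the operator $\sum_{i,j}z_iz_j\partial_i\partial_j+\theta\sum_iz_i\partial_i$ is multiplication by $n(n-1)+\theta n=2\lambda_n$. So $G+\lambda_n$ acts on it as $\frac12\sum_i(z_i\partial_i^2+b_i\partial_i)$, and
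\[
(G+\lambda_n)Q_\eta(z)=\frac12\sum_{r=1}^d\eta_r
\sum_{\substack{0\le i_1,\ldots,i_d\le k\\ \mathrm{distinct}}}
(\eta_r-1+b_{i_r})\,z_{i_r}^{\eta_r-1}\prod_{s\ne r}z_{i_s}^{\eta_s}.
\]
Evaluate the inner sum at $\hat x$, where every monomial containing $z_0$ vanishes.

If $\eta_r>1$, the remaining terms have $i_r\ne0$, so their coefficient is $\eta_r-1-\alpha$.

If $\eta_r=1$, the monomial does not depend on $i_r$, and in the remaining terms the other $d-1$ indices are nonzero. Summing first over $i_r$, which ranges over the unused types, gives the coefficient
\[
\sum_{i=0}^kb_i-\sum_{s\ne r}b_{i_s}=\theta+(d-1)\alpha .
\]
In both cases the inner sum equals $w_r(\eta)P_{\eta-e_r}(x)$.
\end{proof}

The duality functions are $g_\eta:=P_\eta/\Epd[P_\eta]$.

\begin{theorem}[{\cite[Theorem 3.3]{GRSZ}}]\label{thm:main}
Let $X$ be the diffusion with generator $\gen$. Let $\D$ be the Markov chain on $\Gamma$ that jumps from $\eta$ to $\omega$ at rate $\lambda_{|\eta|}\,p^\downarrow(\eta,\omega)$ if $|\eta|>1$, and does not move if $|\eta|\le1$. Then, for all $\eta\in\Gamma$, $x\in\simplex$ and $t\ge0$,
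\begin{equation}\label{duality}
\E_x[g_\eta(X_t)]=\E_\eta[g_{\D_t}(x)].
\end{equation}
\end{theorem}

\begin{proof}
For $n=|\eta|\ge2$, divide \eqref{lowering} by $\Epd[P_\eta]$. By \eqref{urn} the weights $w_r(\eta)$ cancel, leaving
\[
\gen g_\eta=\lambda_n\sum_{r=1}^d\frac{\eta_r}{n}\,(g_{\eta-e_r}-g_\eta).
\]
For $n\le1$ we have $g_\eta=1$ and $\gen g_\eta=0$. Thus, if $A$ is the rate matrix of $\D$,
\begin{equation}\label{gendual}
\gen g_\eta=\sum_\omega A(\eta,\omega)\,g_\omega,\qquad\eta\in\Gamma.
\end{equation}
Restrict $A$ to the finite set $\{\omega:|\omega|\le n\}$, which $\D$ cannot leave, and put $v_\omega(t)=\E_x[g_\omega(X_t)]$. Dynkin's formula and \eqref{gendual} give $v(t)=v(0)+\int_0^tAv(s)\,ds$. Hence $v(t)=e^{tA}v(0)$, whose $\eta$-th coordinate is \eqref{duality}.
\end{proof}

The calculation shows why the dual does not depend on $\alpha$. In a Wright--Fisher model the mutation parameters enter the rates of the normalised dual only through their sum. Here $\alpha$ moves mutation weight from the occupied types to the empty one, and the sum stays equal to $\theta$.

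\begin{remark}
The only property of $X$ used above is Dynkin's formula on $\Alg$. The construction of $X$ in \cite{P09} relies on \eqref{lowering}, but no work is hidden there, since the existence of the semigroup also follows from \eqref{gendual}. Indeed, the spaces $\mathrm{span}\{g_\omega:|\omega|\le n\}$ are finite-dimensional, invariant under $\gen$, and exhaust $\Alg$. So $T_t=e^{t\gen}$ is defined on $\Alg$, with $T_t1=1$ and $T_tg_\eta=\sum_\omega e^{tA}(\eta,\omega)g_\omega\ge0$. By linearity the numbers $T_t\vec P_\eta(x)$ form a partition structure. By Kingman's theorem, $f\mapsto T_tf(x)$ is then integration against a probability measure. Hence $T_t$ extends to a Feller semigroup on $C(\simplex)$, and the dense invariant subspace $\Alg$ is a core for its generator \cite[Proposition 1.3.3]{EK86}.
\end{remark}

We turn to the law of the dual. The size $|\D_t|$ is a death process with rates $0<\lambda_2<\lambda_3<\cdots$, absorbed at $1$. Denote its transition probabilities by $d^\theta_{n\ell}(t)$; our $d^\theta_{n1}$ is written $\tilde d^\theta_{n1}$ in \cite{GRSZ}. The standard formula for a death process with distinct rates, together with $\lambda_j-\lambda_m=\frac12(j-m)(j+m+\theta-1)$, gives for $2\le\ell\le n$
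\begin{equation}\label{dnl}
\begin{aligned}
d^\theta_{n\ell}(t)
&=\lambda_{\ell+1}\cdots\lambda_n\sum_{m=\ell}^ne^{-\lambda_mt}\prod_{\ell\le j\le n,\ j\ne m}\frac1{\lambda_j-\lambda_m}\\
&=\sum_{m=\ell}^ne^{-\lambda_mt}(-1)^{m-\ell}\,
\frac{(2m+\theta-1)(\ell+\theta)_{(m-1)}}{\ell!\,(m-\ell)!}\,
\frac{n_{[m]}}{(\theta+n)_{(m)}},
\end{aligned}
\end{equation}
where $n_{[m]}=n(n-1)\cdots(n-m+1)$. These are the lineage-counting probabilities of Griffiths \cite{G80} and Tavar\'e \cite{T84}.

\begin{proposition}[{\cite[Proposition 3.4]{GRSZ}}]\label{prop:dual}
For $\eta\in\Gamma_n$ and $\omega\in\Gamma_\ell$ with $1\le\ell\le n$,
\[
\P_\eta(\D_t=\omega)=d^\theta_{n\ell}(t)\,\Hyp(\omega|\eta).
\]
\end{proposition}

\begin{proof}
Every jump lowers the size by one, and the holding rates depend only on the size. The jump times are therefore independent of the embedded chain, whose kernel is $p^\downarrow$.
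\end{proof}

\section{Derivation of the transition density}\label{sec:density}

The transition density of $X$ was found in spectral form in \cite{FSWX11}, rewritten as a mixture in \cite{Z15}, and derived from duality in \cite[Proposition 5.3]{GRSZ}. We follow the last approach, which lets the sample size tend to infinity. Here \eqref{kingman} takes the place of the conditional urn schemes used there; a similar argument for the Jack graph appears in \cite[Section 3.5]{ZZ26}.

Fix $t>0$, and let $\tau_2,\tau_3,\ldots$ be independent exponential variables with rates $\lambda_2,\lambda_3,\ldots$. For $1\le n\le\infty$ set
\[
D^n_t:=\min\Big\{\ell\ge1:\ \sum_{j=\ell+1}^n\tau_j\le t\Big\}.
\]
For finite $n$ we have $\P(D^n_t=\ell)=d^\theta_{n\ell}(t)$. Since $\sum_{j\ge2}1/\lambda_j<\infty$, almost surely $D_t^\infty$ is finite and $D^n_t$ increases to it. Writing $d^\theta_\ell(t):=\P(D^\infty_t=\ell)$, we obtain
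\begin{equation}\label{l1}
\sum_{\ell\ge1}|d^\theta_{n\ell}(t)-d^\theta_\ell(t)|\le2\,\P(D^n_t\ne D^\infty_t)\longrightarrow0.
\end{equation}
The last fraction in \eqref{dnl} lies in $[0,2]$ and tends to $1$, while the preceding one grows polynomially in $m$. By dominated convergence, $d^\theta_\ell(t)$ is given for $\ell\ge2$ by the second line of \eqref{dnl}, with the last fraction omitted and the sum taken over all $m\ge\ell$.

\begin{proposition}
For $t>0$ and $x\in\simplex$, the law of $X_t$ given $X_0=x$ has density
\[
p(t,x,y)=\sum_{\ell\ge1}d^\theta_\ell(t)\,p_\ell(x,y),
\qquad
p_\ell(x,y):=\sum_{\omega\in\Gamma_\ell}\frac{\vec P_\omega(x)\vec P_\omega(y)}{\Epd[\vec P_\omega]},
\]
with respect to $\pd(dy)$.
\end{proposition}

\begin{proof}
Let $f\in C(\simplex)$, and for $1\le|\omega|\le n$ put
\[
f_{n,\omega}(y):=\sum_{\eta\in\Gamma_n}\vec P_\eta(y)\,\Hyp(\omega|\eta)\,f(\eta/n).
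\]
By \eqref{kingman} and $0\le\Hyp\le1$, we have $|f_{n,\omega}|\le\|f\|_\infty\vec P_\omega$, and $f_{n,\omega}\to f\vec P_\omega$ pointwise as $n\to\infty$. Note that $g_\eta=\vec P_\eta/\Epd[\vec P_\eta]$ and $\Hyp((1)|\eta)=1$. Multiply \eqref{duality} by $\Epd[\vec P_\eta]f(\eta/n)$, sum over $\eta\in\Gamma_n$, and use Proposition \ref{prop:dual} to get
\[
\E_x[f_{n,(1)}(X_t)]=\sum_{\ell=1}^nd^\theta_{n\ell}(t)\sum_{\omega\in\Gamma_\ell}g_\omega(x)\,\Epd[f_{n,\omega}].
\]
By bounded convergence, the left side tends to $\E_x[f(X_t)]$, and for each $\ell$ the inner sum on the right tends to $\int f(y)p_\ell(x,y)\,\pd(dy)$. That inner sum is bounded in absolute value by $\|f\|_\infty\sum_{\omega\in\Gamma_\ell}\vec P_\omega(x)=\|f\|_\infty$. Hence \eqref{l1} yields
\[
\E_x[f(X_t)]=\sum_{\ell\ge1}d^\theta_\ell(t)\int f(y)\,p_\ell(x,y)\,\pd(dy).
\]
Each $p_\ell(x,\cdot)$ is a probability density, so the sum and the integral may be interchanged.
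\end{proof}

\end{document}
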